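\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\giv}{\,|\,}
\newcommand{\ka}{\varkappa}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\Nat}{{\mathbb N}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[A Renewal Argument for Gnedin's Model]
{A Renewal Argument for Gnedin's Species Sampling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A short elementary proof is given that Gnedin's two-parameter partition is a
proper mixture of Fisher's partitions. The probabilities for the number of
occupied boxes are written as the terms of a normalized convolution. One
summation then shows that the number of types is finite.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

\noindent
Fisher's partition $\Pi^{-1,\ka}$, where $\ka\in\Nat$, describes sampling from
a population of $\ka$ species. It is grown by placing balls $1,2,\dots$ in
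boxes, one ball at a time. Ball $1$ opens the first box. When the balls
$[n]=\{1,\dots,n\}$ occupy $k$ boxes with counts $n_1,\dots,n_k$, ball $n+1$
goes
\begin{itemize}
\item[$({\rm O}^\ka)$:] to the {\it old} box $j$ with probability
$(n_j+1)/(n+\ka)$,
\item[$({\rm N}^\ka)$:] to a {\it new} box with probability $(\ka-k)/(n+\ka)$.
\end{itemize}
Gnedin \cite{Gnedin} found a two-parameter partition $\Pi$ with an equally
explicit rule, for which the total number of boxes is random. His main result
\cite[Theorem 1]{Gnedin} represents $\Pi$ as a mixture of the $\Pi^{-1,\ka}$
with a specific probability distribution for $\ka$.

The difficulty is to show that no mass escapes to $\ka=\infty$. The proof in
\cite{Gnedin} rests on the classification of extreme Gibbs partitions by Gnedin
and Pitman \cite[Theorem 12]{Gibbs}, by which such mass could only sit on the
partition into singletons. For a part of the parameter range, Cerquetti
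\cite{Cerquetti} recognized the prior and posterior laws of $\ka$ as
generalized Waring distributions, and checked the representation using
non-central Lah numbers and Bayes' formula. One can also evaluate the mixture by
Gauss's summation theorem for ${}_2F_1(1)$, which moves the difficulty into the
proof of that theorem.

In this note we observe that the trivial identity ``the probabilities at step
$n$ add up to one'' is a convolution equation for the mixing weights. Summing it
over $n$ shows that the weights have total mass one. The summation is the
familiar device behind the recurrence criterion of renewal theory (for the
criterion see \cite[Section XIII.3]{Feller}); our contribution is to notice that
it applies here, for all admissible parameters at once. We need no structure
theory of exchangeable partitions and no hypergeometric summation. The only
quoted fact, which is used in \cite{Gnedin} as well, is the consequence of
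Stirling's formula
\begin{equation}\label{gamma}
\Gamma(n+x)/\Gamma(n+y)\sim n^{x-y},\qquad n\to\infty,
\end{equation}
for fixed complex $x,y$ \cite[Equation 5.11.12]{NIST}.

\section{The partition and its finite restrictions}\label{Model}

\noindent
The material of this section is from \cite{Gnedin}, and we include the
derivations for completeness. Put
$$
g(x)=x^2-\gamma x+\zeta,\qquad h(x)=x^2+\gamma x+\zeta=(x+z_1)(x+z_2),
$$
so that $z_1+z_2=\gamma$. The real parameters are admissible
if\footnote{The edge case $\gamma=0$, also mentioned in \cite{Gnedin}, is the
partition into singletons. It has infinitely many boxes, so the theorem
necessarily refers to $\gamma>0$.}
$\gamma>0$, and either $g$ is positive on $\Nat$, or $g$ is positive on
$\{1,\dots,k_0-1\}$ and vanishes at some $k_0\in\Nat$. The partition $\Pi$ of
$\Nat$ is grown as above, except that ball $n+1$ goes
\begin{itemize}
\item[(O):] to the {\it old} box $j$ with probability
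$(n_j+1)(n-k+\gamma)/h(n)$,
\item[(N):] to a {\it new} box with probability $g(k)/h(n)$.
\end{itemize}
These probabilities add up to one since $(n+k)(n-k+\gamma)+g(k)=h(n)$. The case
$k=1$ of this identity shows that $h>0$ on $\Nat$. In particular $z_1+1$ and
$z_2+1$ have positive sum and positive product, so they are either both positive
or complex conjugate, and $0<\Gamma(z_1+1)\Gamma(z_2+1)<\infty$.

Write $\Pi_n$ for the partition of $[n]$ at step $n$, and $K_n$ for its number
of boxes. Then $K_n$ increases to the total number of boxes $K\leq\infty$. We
use $\prob$ for probabilities under the rules (O), (N), and $\prob_\ka$ for
those under Fisher's rules. Note that
\begin{equation}\label{Fisher}
\prob_\ka(K=\ka)=1.
\end{equation}
Indeed, $({\rm N}^\ka)$ allows at most $\ka$ boxes. As long as there are fewer,
ball $n+1$ opens a box with probability at least $1/(n+\ka)$, and these bounds
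have infinite sum.

Let $\pi$ be a partition of $[n]$ with box sizes $n_1,\dots,n_k$. Multiplying
the probabilities of the $n-1$ steps which lead to $\pi$ gives
\begin{equation}\label{EPPF}
\begin{aligned}
\prob(\Pi_n=\pi)&=
\frac{(\gamma)_{n-k}\prod_{i=1}^{k-1}g(i)}{\prod_{m=1}^{n-1}h(m)}
\,\prod_{j=1}^k n_j!\,,\\
\prob_\ka(\Pi_n=\pi)&=
\frac{\prod_{i=1}^{k-1}(\ka-i)}{(\ka+1)_{n-1}}\,\prod_{j=1}^k n_j!\,,
\end{aligned}
\end{equation}
where $(x)_m=x(x+1)\cdots(x+m-1)$. The sum of $\prod_j n_j!$ over all $\pi$ with
$k$ boxes counts such partitions with a linear order inside each box. These are
obtained by putting the balls in a row, cutting the row at $k-1$ of its $n-1$
gaps, and forgetting the order of the $k$ pieces. Hence
\begin{equation}\label{distKn}
\prob(K_n=k)=\frac{n!}{k!}\binom{n-1}{k-1}\,
\frac{(\gamma)_{n-k}\prod_{i=1}^{k-1}g(i)}{(z_1+1)_{n-1}(z_2+1)_{n-1}}\,,
\qquad 1\leq k\leq n.
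\end{equation}

\section{A convolution and the mixture representation}\label{Mixture}

\noindent
Substitute $(x)_m=\Gamma(x+m)/\Gamma(x)$ in (\ref{distKn}), and sort the factors
according to whether they depend on $k$, on $n-k$ or on $n$. This gives
\begin{equation}\label{factor}
\prob(K_n=k)=\frac{q_k\,a_{n-k}}{b_n}\,,
\end{equation}
where
\begin{equation}\label{weights}
q_k=\frac{\Gamma(z_1+1)\Gamma(z_2+1)}{\Gamma(\gamma)}\,
\frac{\prod_{i=1}^{k-1}(i^2-\gamma i+\zeta)}{k!\,(k-1)!}
\end{equation}
and
$$
a_n=\frac{\Gamma(n+\gamma)}{\Gamma(n+1)}\quad(n\geq0),\qquad
b_n=\frac{\Gamma(n+z_1)\,\Gamma(n+z_2)}{\Gamma(n+1)\,\Gamma(n)}\quad(n\geq1).
$$
The last two sequences are positive, and by (\ref{gamma}) and $z_1+z_2=\gamma$,
\begin{equation}\label{asym}
a_n\sim b_n\sim n^{\gamma-1}.
\end{equation}

\begin{theorem}[Gnedin \cite{Gnedin}]\label{Thm}
For all admissible $\gamma,\zeta$ the weights {\rm(\ref{weights})} form a
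probability distribution on $\Nat$, and $\Pi$ is the mixture of the partitions
$\Pi^{-1,\ka}$ with weights $q_\ka$. Moreover $\prob(K=\ka)=q_\ka$, and if
$q_\ka>0$ then the law of $\Pi$ given $K=\ka$ is that of $\Pi^{-1,\ka}$.
\end{theorem}

\begin{proof}
For fixed $\ka\in\Nat$ the indicator of $\{K_n=\ka\}$ converges to the indicator
of $\{K=\ka\}$. So (\ref{factor}) and (\ref{asym}) give $\prob(K=\ka)=q_\ka$.

Since the probabilities (\ref{factor}) add up to one,
\begin{equation}\label{conv}
b_n=\sum_{k=1}^n q_k\,a_{n-k}.
\end{equation}
Summing over $n\leq N$ we get
$$
\sum_{n=1}^N b_n=\sum_{k=1}^N q_k\sum_{j=0}^{N-k}a_j
\leq \prob(K<\infty)\sum_{j=0}^{N}a_j.
$$
By (\ref{asym}) and $\gamma>0$, the first and the last sums are both asymptotic
to $N^\gamma/\gamma$. Therefore $\sum_\ka q_\ka=\prob(K<\infty)=1$.

Finally, on the partitions of $[n]$ with $\ka$ boxes the two laws (\ref{EPPF})
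are proportional. Hence for every partition $\pi$ of $[m]$ and
$n\geq\max(m,\ka)$,
$$
\prob(\Pi_m=\pi,\,K_n=\ka)=\prob(K_n=\ka)\,\prob_\ka(\Pi_m=\pi\giv K_n=\ka).
$$
Letting $n\to\infty$ and recalling (\ref{Fisher}), we obtain
$$
\prob(\Pi_m=\pi,\,K=\ka)=q_\ka\,\prob_\ka(\Pi_m=\pi).
$$
The law of a partition of $\Nat$ is determined by the laws of its finite
restrictions, so this identifies the conditional law of $\Pi$. As $K$ is almost
surely finite, summation over $\ka$ yields the mixture representation.
\end{proof}

The limit in the first paragraph of the proof is taken as in \cite{Gnedin}, and
the third paragraph is the usual sufficiency argument for Gibbs partitions
(compare \cite{Boundary, Gibbs}). The second paragraph replaces the
classification theorem.

In the language of special functions, (\ref{conv}) is a case of the
Pfaff--Saalsch\"utz identity, and $\sum_\ka q_\ka=1$ is Gauss's evaluation of
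${}_2F_1(1-z_1,1-z_2;2;1)$. It is classical that Gauss's formula can be reached
from the Pfaff--Saalsch\"utz identity by a passage to the limit (see
\cite{Buhring}). Neither is assumed above: the sequential construction supplies
(\ref{conv}) without any calculation.

\section{The case $\zeta=0$}

\noindent
For $\zeta=0$ and $0<\gamma\leq1$ the analogy with renewal theory becomes exact.
Now $\{z_1,z_2\}=\{0,\gamma\}$, so $b_n=a_n$ for $n\geq 1$. After division by
$a_0$, (\ref{conv}) is the renewal equation
$$
u_n=\sum_{k=1}^n q_k\,u_{n-k},\qquad\text{with}\quad
u_n=\frac{(\gamma)_n}{n!},\quad q_k=\frac{\gamma(1-\gamma)_{k-1}}{k!}\,.
$$
That this law $(q_k)$ occurs in renewal theory is pointed out in
\cite[Section 6]{Gnedin}, with reference to \cite{Pitman}. Formula
(\ref{factor}) says that $K_n$ is distributed like the first spacing of a
renewal process with spacing law $(q_k)$, conditioned to have a renewal at time
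$n$. The finiteness of the number of species amounts to the recurrence of this
process, that is, to the divergence of $\sum_n u_n$.

\end{document}
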